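\documentclass[10pt,leqno,twoside]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\sE}{{\sf E}}
\newcommand{\IP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A Trichotomy for Nematic Liquid Crystal Flows]
{Dynamics of Nematic Liquid Crystal Flows:\\ a Trichotomy in the Critical Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong solutions of the simplified Ericksen--Leslie system in a bounded $C^2$-domain $\Omega\subset\R^n$, $n\geq3$, without any smallness or boundedness assumption. A global solution either converges to a single equilibrium, or the scaling invariant norm $\|(u,\nabla d)(t)\|_{L_n}$ tends to infinity. At a finite maximal time, the time averages of the $n$-th power of this norm tend to infinity. In particular, a bound for $(u,\nabla d)$ in $L_n$ implies global existence and convergence. Examples show that all three cases occur, that weak $L_n$ does not suffice, that the limit need not be constant, and that the rate need not be exponential.
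\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the simplified Ericksen--Leslie system
\begin{align}\label{eq:LCD}
\left\{
\begin{array}{rllll}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi&\!=\!&-\dv([\nabla d]^{\sf T}\nabla d)&&\text{in }(0,T)\times\Omega,\\
\partial_td+(u\cdot\nabla)d&\!=\!&\Delta d+|\nabla d|^2d&&\text{in }(0,T)\times\Omega,\\
(\dv u,|d|)&\!=\!&(0,1)&&\text{in }(0,T)\times\Omega,\\
(u,\partial_\nu d)&\!=\!&(0,0)&&\text{on }(0,T)\times\partial\Omega,\\
(u,d)_{|t=0}&\!=\!&(u_0,d_0)&&\text{in }\Omega,
\end{array}\right.
\end{align}
where $\Omega\subset\R^n$, $n\geq3$, is a bounded domain of class $C^2$. The unknowns are the velocity $u$, the pressure $\pi$ and the director $d\in\R^n$ of a nematic liquid crystal. The material constants are taken equal to one.

This model was proposed by Lin \cite{Lin89}. For weak solutions of a penalized version and for planar flows see \cite{LL95,LLW10}. Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS} constructed strong solutions $z=(u,d)$ on a maximal interval $[0,t^+)$ and proved that the constant equilibria are stable. Their Theorem 5.4 states that a solution which is eventually bounded in the state space $X_\gamma$, a subspace of $C^1(\overline\Omega)^{2n}$, is global and converges to an equilibrium. Their method was later extended to general Leslie stresses \cite{HP17} and to nematic electrolytes \cite{DLS26}.

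The scaling $(u,d)\mapsto(\lambda u,d)(\lambda^2t,\lambda x)$ suggests a much weaker hypothesis, namely a bound for $(u,\nabla d)$ in $L_n$. Continuation criteria of Beale--Kato--Majda type were given by Huang and Wang \cite{HW12}. Criteria of Serrin type, with spatial exponent larger than $n$, are due to Hong, Li and Xin \cite{HLX14} and to Huang \cite{Hua14}. Hineman and Wang \cite{HiW13} reached the exponent $n=3$ under a local smallness condition. Some hypothesis is needed, since Huang, Lin, Liu and Wang \cite{HLLW16} found singularities for the Dirichlet problem in three dimensions. Convergence to a single equilibrium for the penalized model was proved by Wu \cite{Wu10}.

The endpoint case has been treated for the two subsystems of \eqref{eq:LCD}. For the Navier--Stokes equations this is the theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS03}; see Dong and Wang \cite{DW18} for $n\geq4$. For $n=3$, Seregin \cite{Ser12} and Albritton and Barker \cite{AB20} showed that the critical norm even tends to infinity at a singular time. For the harmonic map heat flow see Wang \cite{Wan08}. We know of no published endpoint result for the coupled system. Its energy does not control $\nabla^2d$, and the drift destroys the parabolic monotonicity formula.

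One point of \cite{HNPS} has to be corrected. Lemma 5.2 there asserts that all equilibria are constant. Its proof uses a polar angle which need not exist globally, and $d=x/|x|$ on a spherical shell is a counterexample. The correct set of equilibria is
\[
\cE=\{(0,d_*):\ \Delta d_*+|\nabla d_*|^2d_*=0,\ |d_*|=1\text{ in }\Omega,\ \partial_\nu d_*=0\text{ on }\partial\Omega\}.
\]
Hence the convergence statement needs a new proof even for bounded solutions.

The purpose of this article is to describe \emph{all} strong solutions. Our main result, Theorem \ref{main}, states that exactly one of the following cases occurs:
\begin{itemize}
\item[(a)] $t^+=\infty$, and $z(t)$ converges in $X_\gamma$ to a point of $\cE$;
\item[(b)] $t^+=\infty$, and $\|u(t)\|_{L_s}+\|\nabla d(t)\|_{L_n}\to\infty$ for every $s>2$;
\item[(c)] $t^+<\infty$, and $\displaystyle\lim_{t\to t^+}\frac1{t^+-t}\int_t^{t^+}\!\!\int_\Omega|(u,\nabla d)|^n=\infty$.
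\end{itemize}
Both (b) and (c) assert full limits. Thus a critical bound is needed only along one sequence of times, or on average over one sequence of intervals. We do not know whether the averages in (c) can be replaced by pointwise values.

The main idea is an elliptic estimate which requires the tension $\tau=\Delta d+|\nabla d|^2d$ only in $L_2$, in any dimension. On a ball with small scaled energy, the energy of the set where $|\nabla d|$ is large is bounded by $\int|\tau|^2$. This extends the small energy estimate of Schoen \cite{Sch84}; see \cite{Mos05} for the theory with more integrable tension. The proof combines the Hardy space argument of Evans \cite{Eva91} with a covering argument in the style of Allard \cite{All72}. An iteration of De Giorgi type then shows that two solutions which are close in the energy norm are later close in a strong norm. Comparison with smooth solutions has been used to prove regularity for the Navier--Stokes equations in \cite{ABP22,LY26}, and small tension was exploited for $n=3$ in \cite{HLLW16}. The same elliptic estimate yields an $\eps$-regularity theorem in the spirit of \cite{CKN82}, which allows us to use the blow-up and backward uniqueness scheme of \cite{ESS03}. Convergence to a single equilibrium is obtained by the method of Simon \cite{Sim83}.

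The article is organized as follows. Section \ref{tools} collects known results. The elliptic estimate is proved in Section \ref{elliptic} and applied to solutions close in energy in Section \ref{energy}. Section \ref{finite} treats finite maximal times. In Section \ref{conv} we consider global solutions and obtain the main theorem, and Section \ref{examples} contains the examples.

\section{Local Theory and Auxiliary Results}\label{tools}

Let $\IP$ be the Helmholtz projection, $\cA$ the Stokes operator and $\cD=-\Delta$ the Neumann Laplacian. As in \cite{HNPS}, we fix $p,q\in(1,\infty)$ and $\mu$ with
\begin{equation}\label{pq}
\frac2p+\frac nq<1,\qquad\frac12+\frac1p+\frac n{2q}<\mu\leq1,
\end{equation}
and set $X_0=L_{q,\sigma}(\Omega)\times L_q(\Omega)^n$, $X_1=D(\cA_q)\times D(\cD_q)$, $X_{\gamma,\mu}=(X_0,X_1)_{\mu-1/p,p}$ and $X_\gamma=X_{\gamma,1}$. We also use
\[
H=L_{2,\sigma}(\Omega)\times H^1_2(\Omega)^n,\qquad Y=L_{m,\sigma}(\Omega)\times H^1_m(\Omega)^n,\qquad m=4n.
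\]
The norm of $L_s$ is written $\|\cdot\|_s$, and $2^*=\frac{2n}{n-2}$, $2_*=\frac{2n}{n+2}$. We fix $\Pi\in C_c^\infty(\R^n;\R^n)$ with $\Pi(\xi)=\xi/|\xi|$ for $\frac12\leq|\xi|\leq2$. For $z=(u,d)$ with $|d|=1$ let
\[
Z=(u,\nabla d),\qquad\tau=\Delta d+|\nabla d|^2d,\qquad D=|\nabla u|^2+|\tau|^2,\qquad\sE=\tfrac12\|Z\|_2^2.
\]
Then $\tau\cdot d=0$ and $|\Delta d|^2=|\tau|^2+|\nabla d|^4$. With $P=\pi+\frac12|\nabla d|^2$, the momentum equation reads
\[
\partial_tu-\Delta u+\nabla P=F:=-(u\cdot\nabla)u-[\nabla d]^{\sf T}\tau,\qquad|F|\leq|Z|D^{1/2}.
\]

The following results of \cite[Sections 4 and 5]{HNPS} do not depend on Lemma 5.2 of that paper.

\begin{proposition}\label{known}
For $z_0\in X_{\gamma,\mu}$ with $|d_0|=1$, problem \eqref{eq:LCD} has a unique strong solution on a maximal interval $[0,t^+)$. It belongs to $C^1((0,t^+);X_1)$ and satisfies $\frac d{dt}\sE=-\int_\Omega D$. If $z_0$ is sufficiently close in $X_\gamma$ to a constant equilibrium, then $t^+=\infty$ and $z(t)$ converges exponentially in $X_\gamma$ to a constant equilibrium.
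\end{proposition}

We use the standard smoothing estimates for $t\leq1$. The semigroups $e^{-t\cA}\IP$ and $e^{-t\cD}$ map $L_s$ into $L_{s_1}$, $1<s\leq s_1$, with norm at most $Ct^{-\frac n2(1/s-1/s_1)}$. A gradient on the left or a divergence on the right costs a further factor $t^{-1/2}$.

\begin{proposition}\label{localY}
For each $K$ there are $T_K,C_K>0$ such that every $z_0\in Y$ with $|d_0|=1$ and $\|z_0\|_Y\leq K$ generates a unique solution $z\in C([0,T_K];Y)$, which is strong for $t>0$. The map $z_0\mapsto z$ is bounded by $C_K$ and $C_K$-Lipschitz, and
\[
\|\nabla u(t)\|_\infty+\|\Delta d(t)\|_\infty\leq C_Kt^{-3/4},\qquad\|z(t)\|_{X_1}\leq C_Kt^{-5/4}.
\]
\end{proposition}

\begin{proof}
Let $Y_\sigma$ be the scale of fractional powers of $\operatorname{diag}(\cA,1+\cD)$ over $Y$. In divergence form, the nonlinearity is a bounded polynomial map $Y\to Y_{-2/3}$. Semilinear theory \cite[Theorems 3.3.3, 3.4.1, 3.5.2]{Hen81} gives the solution, its Lipschitz dependence, and
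\[
\|z(t)\|_{Y_{1/4}}\leq Ct^{-1/4},\qquad\|\partial_tz(t)\|_{Y_\sigma}\leq Ct^{-1-\sigma},\quad|\sigma|\leq\tfrac14.
\]
Hence $\|Z\|_\infty\leq Ct^{-1/4}$, $\|\partial_td\|_\infty\leq Ct^{-3/4}$, $\|\partial_tu\|_m\leq Ct^{-1}$ and $\|\partial_tu\|_\infty\leq Ct^{-5/4}$. The equations now give in turn $\|\Delta d\|_\infty\leq Ct^{-3/4}$, $\|\cA u\|_m\leq Ct^{-1}$, $\|\nabla u\|_\infty\leq Ct^{-5/8}$, and the bound in $X_1$. The constraint $|d|=1$ follows by approximating $z_0$ with $(e^{-h\cA}u_0,\Pi(e^{-h\cD}d_0))$.
\end{proof}

A \emph{dilate} of $\Omega$ is a domain $G=\lambda^{-1}(\Omega-x_0)$ with $x_0\in\overline\Omega$ and $0<\lambda\leq1$. We write $G_R=G\cap B_R(0)$. All constants below are uniform over dilates. This applies to the Poincar\'e and Sobolev--Poincar\'e inequalities, with $G_R$ on the left and $G_{CR}$ on the right. It also applies to the bound
\begin{equation}\label{kernel}
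|\nabla_xk(t,x,y)|\leq Ct^{-(n+1)/2}e^{-|x-y|^2/(Ct)},\qquad0<t\leq\lambda^{-2},
\end{equation}
for the Neumann heat kernel, which follows from the Gaussian bound \cite{Dav89} and local parabolic estimates. For a time interval $J$ we set
\[
[f]_{l,s,\kappa}=\sup_{R\geq1}R^{-\kappa}\|f\|_{L_l(J;L_s(G_R))}.
\]

\begin{proposition}\label{MR}
Let $l,s\in(1,\infty)$ and $0\leq\kappa<n/s$. The solution $(w,P)$ of the Stokes system in $J\times G$ with force $f$ and zero initial and boundary values satisfies
\[
[\partial_tw]_{l,s,\kappa}+[\nabla^2w]_{l,s,\kappa}+[\nabla P]_{l,s,\kappa}\leq C[f]_{l,s,\kappa},
\]
with $C$ independent of $J$ and $G$.
\end{proposition}

\begin{proof}
By Fr\"ohlich \cite{Fro07}, the corresponding estimate holds in $L_l(J;L_s(\Omega,\omega\,dx))$ for every Muckenhoupt weight $\omega\in A_s$. The constant in his resolvent estimate stays bounded with the $A_s$-constant of $\omega$, and the passage to maximal regularity by extrapolation preserves this property. The estimate is invariant under scaling. Apply it in $G$ with $\omega=(R+|x|)^{-\kappa's}$, where $\kappa<\kappa'<n/s$, and sum over dyadic annuli.
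\end{proof}

We conclude with three results from the literature. The first is contained in \cite[Theorems 4.1 and 5.1]{ESS03}.

\begin{proposition}\label{ESS}
Let $w$ be vector valued on $(t_1,t_2)\times U$, with $w,\partial_tw,\nabla w,\nabla^2w$ bounded and $|\partial_tw-\Delta w|\leq C(|w|+|\nabla w|)$. Then $w=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $U$ is a half space and $w(t_2)=0$;
\item[(ii)] $U$ is a domain and $w$ vanishes on $(t_1,t_2)\times U'$ for some open $U'\neq\emptyset$.
\end{itemize}
\end{proposition}

The second consists of the div-curl estimate of \cite{CLMS93} and the Fefferman--Phong inequality \cite{Fef83}.

\begin{proposition}\label{harm}
Let $v\in H^1_2(\R^n)$.
\begin{itemize}
\item[(i)] If $B\in L_2(\R^n)^n$, $\dv B=0$ and $g\in L_\infty(\R^n)$, then
$|\int gB\cdot\nabla v|\leq C[g]_{BMO}\|B\|_2\|\nabla v\|_2$.
\item[(ii)] If $V\geq0$, $1<s\leq n/2$ and $\rho^{2-n/s}\|V\|_{L_s(B_\rho(x))}\leq K$ for all balls, then $\int Vv^2\leq C_sK\|\nabla v\|_2^2$.
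\end{itemize}
\end{proposition}

The third is the \L ojasiewicz--Simon inequality of \cite[Theorem 3]{FM20}.

\begin{proposition}\label{LS}
Let $V\hookrightarrow W\hookrightarrow W_2$ and $V\hookrightarrow V_2\hookrightarrow W_2$ be Banach spaces, where $W_2$ is a Hilbert space in which $V$ is dense. Let $\Phi$ be analytic near $0\in V$, with $\Phi'(0)=0$ and with analytic $W_2$-gradient $\cM:V\to W$. Suppose that $\cM'(\xi)$ extends to an element of $\mathcal L(V_2,W_2)$ depending continuously on $\xi$, and that $\cM'(0)$ is Fredholm of index zero both as a map $V\to W$ and as a map $V_2\to W_2$. Then there is $\theta\in(0,\frac12]$ such that $|\Phi(\xi)-\Phi(0)|^{1-\theta}\leq C\|\cM(\xi)\|_{W_2}$ for small $\xi\in V$.
\end{proposition}

\section{Directors with Square Integrable Tension}\label{elliptic}

Let $G$ be a dilate and $d\in D(\cD_q)$, $|d|=1$. We first remove the boundary. Write $\partial G$ locally as the graph of $g$, with inner normal $\tilde\nu$, and let $\varrho$ be a mollifier. Then $\Psi(y)=(y',g(y'))+y_n(\tilde\nu*\varrho_{y_n})(y')$ is a $C^2$-chart, and the matrix $a=|\det\Psi'|(\Psi'^{\sf T}\Psi')^{-1}$ satisfies $a_{in}=0$ on $\{y_n=0\}$ for $i<n$. We extend these entries oddly, and the other entries and $d$ evenly. A ball centered in the upper half space contains the mirror image of its lower part, so integrals over such balls at most double.

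After scaling by a small factor $r$, we obtain on a ball a map $d\in H^2_q\subset C^1$ with
\begin{equation}\label{model}
\dv(a\nabla d)+e\,d=f,\qquad e=a_{kl}\,\partial_kd\cdot\partial_ld,\qquad|d|=1.
\end{equation}
Here $f=r^2|\det\Psi'|\tau$, and $a$ is symmetric and uniformly elliptic with Lipschitz constant $\operatorname{Lip}(a)\leq Cr\leq1$. In the next three lemmas, $d$ solves \eqref{model} in $B_4$.

\begin{lemma}\label{morrey}
Let $y\in\overline B_2$, $K\geq1$, and $\int_{B_\rho(y)}|f|^2\leq K\int_{B_{K\rho}(y)}|\nabla d|^2$ for all $\rho\leq1/K$. Then
\[
S:=\sup_{\rho\leq1}\rho^{2-n}\int_{B_\rho(y)}|\nabla d|^2\leq C_K\int_{B_1(y)}|\nabla d|^2.
\]
\end{lemma}

\begin{proof}
Choose affine coordinates with $y=0$ and $a(0)=I$. Let $\phi$ be a non-increasing cut-off function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\Theta(\rho)=\rho^{2-n}\int\phi(|x|/\rho)|\nabla d|^2$. Testing \eqref{model} with $\phi(|x|/\rho)\,x\cdot\nabla d$ gives
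\[
\Theta'(\rho)\geq-2\rho^{-n}\int\phi'(|x|/\rho)\,|x|\,|\partial_rd|^2-C\rho^{2-n}\int_{|x|<\rho}(|\nabla d|^2+|f|^2)\geq-C_KS
\]
for small $\rho$. Hence $S\leq C\rho_1^{2-n}\int_{B_1(y)}|\nabla d|^2+C_K\rho_1S$ for all small $\rho_1$. Since $S<\infty$, the last term can be absorbed.
\end{proof}

\begin{lemma}\label{cubic}
Let $\int_{B_4}|\nabla d|^2\leq\eps^2\leq1$, and let $c$ be the mean value of $d$ on $B_4$. Then
\[
\int_{B_1}|\nabla d|^2|d-c|^2\leq C\eps^{2+2/n}+C\int_{B_4}|f|^2.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closed set of those $y\in\overline B_2$ which satisfy the hypothesis of Lemma \ref{morrey} with $K=1$. Besicovitch's covering theorem gives
\begin{equation}\label{bes}
\int_{B_2\setminus\Gamma}|\nabla d|^2\leq C\|f\|_2^2,
\end{equation}
so we may assume $\Gamma\neq\emptyset$. Let $v=\zeta(d-c)$, where $\zeta$ is a cut-off function for $B_{3/2}$ in $B_2$. We have $\|\nabla v\|_2\leq C\eps$, and $\|d-c\|_n\leq C\eps^{2/n}$ because $|d-c|\leq2$. Lemma \ref{morrey} and H\"older's inequality yield
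\begin{equation}\label{vmor}
\rho^{2-n}\int_{B_\rho(y)}|\nabla v|^2\leq C\eps^{4/n},\qquad y\in\Gamma,\ \rho>0.
\end{equation}

Let $\rho(x)=\operatorname{dist}(x,\Gamma)$, and let $\tilde v(x)$ be the mean value of $v$ on $B_{\rho(x)}(x)$, with $\tilde v=v$ on $\Gamma$. Then $|\tilde v|\leq2$, and $\|\tilde v\|_n\leq C\eps^{2/n}$ by the maximal theorem. We claim that $[\tilde v]_{BMO}\leq C\eps^{2/n}$. Given $B=B_r(x_0)$, let $y\in\Gamma$ be nearest to $x_0$, let $B^*=B_{2r+2\rho(x_0)}(y)$, and let $v^*$ be the mean value of $v$ on $B^*$. By \eqref{vmor}, the quadratic mean of $v-v^*$ on $B^*$ is at most $C\eps^{2/n}$. Moreover, $B^*$ contains $B_{\rho(x)}(x)$ for all $x\in B$. If $\rho(x_0)\geq2r$, these balls are comparable to $B^*$, so $|\tilde v-v^*|\leq C\eps^{2/n}$ on $B$. Otherwise $B$ is comparable to $B^*$, and we apply the maximal theorem in $L_2$ to $(v-v^*)1_{B^*}$. This proves the claim.

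The fields $J^{ij}=a(d^i\nabla d^j-d^j\nabla d^i)$ satisfy $\dv J^{ij}=d^if^j-d^jf^i$ and $\sum_jJ^{ij}\cdot\nabla d^j=e\,d^i$. Let $\chi$ be a cut-off function for $B_1$ in $B_{3/2}$. Decompose $\chi J^{ij}=B^{ij}+\nabla\psi^{ij}$ in $\R^n$ with $\dv B^{ij}=0$. Then $\|B^{ij}\|_2\leq C\eps$ and $\|\nabla\psi^{ij}\|_{2^*}\leq C(\eps+\|f\|_2)$. Proposition \ref{harm}(i) gives
\[
\int\chi e\,d\cdot\tilde v=\sum_{i,j}\int\tilde v^i(B^{ij}+\nabla\psi^{ij})\cdot\nabla v^j\leq C\eps^{1+2/n}(\eps+\|f\|_2).
\]
By \eqref{bes}, replacing $\tilde v$ by $v$ on the left costs $C\|f\|_2^2$. Finally, $d\cdot(d-c)\geq\frac12|d-c|^2$ since $|c|\leq1$.
\end{proof}

\begin{lemma}\label{decay}
There are $\theta,\eps_1\in(0,\frac18)$ with the following property. If $\operatorname{Lip}(a)\leq\eps_1$, $\int_{B_4}|\nabla d|^2\leq\eps^2\leq\eps_1^2$ and $\|f\|_2\leq\eps_1\eps$, then $\theta^{2-n}\int_{B_{4\theta}}|\nabla d|^2\leq\theta^{3/2}\eps^2$.
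\end{lemma}

\begin{proof}
Suppose that for a given $\theta$ there is a sequence of counterexamples with $\eps_1\to0$. A subsequence of $v_k=(d_k-c_k)/\eps_k$ converges weakly in $H^1_2(B_4)$ to some $v$, and $a_k$ converges to a constant matrix $a$. As $\dv(a_k\nabla v_k)=(f_k-e_kd_k)/\eps_k\to0$ in $L_1$, we have $\dv(a\nabla v)=0$. Lemma \ref{cubic} and the Cauchy--Schwarz inequality show that $\eps_k^{-1}\int_{B_1}e_k|v_k-v|\to0$. Testing with $\chi(v_k-v)$, $\chi\in C_c^\infty(B_1)$, therefore gives $\nabla v_k\to\nabla v$ in $L_2(B_{1/2})$. Hence $\theta^{3/2}\leq\theta^{2-n}\int_{B_{4\theta}}|\nabla v|^2\leq C\theta^2$, which is false for small $\theta$.
\end{proof}

We return to the domain $G$.

\begin{proposition}\label{key}
There are $C_0,C_1\geq1$, $r_0\in(0,1/C_0)$ and $\eps_0>0$ with the following property. Let $d\in D(\cD_q)$, $|d|=1$, $r\leq r_0$, let $U\subset G$ be open, and let $U'$ be its $C_0r$-neighborhood in $G$.
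\begin{itemize}
\item[(i)] There is $S\subset U$ with $\int_S|\nabla d|^2\leq C_1r^2\int_{U'}|\tau|^2$ such that
\[
\rho^{2-n}\int_{G\cap B_\rho(y)}|\nabla d|^2\leq C_1r^{2-n}\int_{U'}|\nabla d|^2,\qquad y\in U\setminus S,\ \rho\leq r.
\]
\item[(ii)] If $0<\Lambda\leq\eps_0/r$ and $\int_{G\cap B_{C_0r}(y)}|\nabla d|^2\leq\Lambda^2r^n$ for all $y\in U$, then
\[
\int_{U\cap\{|\nabla d|>C_1\Lambda\}}|\nabla d|^2\leq C_1r^2\int_{U'\cap\{|\tau|>\Lambda/r\}}|\tau|^2.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $S$ consist of all $y\in U$ with $r^2\int_{G\cap B_\rho(y)}|\tau|^2>\int_{G\cap B_\rho(y)}|\nabla d|^2$ for some $\rho\leq r$. Apply Besicovitch's theorem on $S$ and Lemma \ref{morrey} outside $S$.

(ii) Cover $U$ by balls of radius $r$ with $r$-separated centers in $U$, and pass to \eqref{model} in $B_5$ for each of them. Then $\int_{B_5}|\nabla d|^2\leq C(r\Lambda)^2$ and $f=f'+f''$, where $|f'|\leq Cr\Lambda$ and $f''$ comes from the set $\{|\tau|>\Lambda/r\}$. Put $\eps=C'r\Lambda$, with $C'$ so large that $\|\nabla d\|_2\leq\eps$ and $|B_4|^{1/2}\|f'\|_\infty\leq\eps_1\eps/2$. For small $\eps_0$ and $r_0$ we have $\eps\leq\eps_1$ and $\operatorname{Lip}(a)\leq\eps_1$.

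Call $y\in B_1$ regular if $\int_{B_\rho(y)}|f''|^2\leq\frac14\eps_1^2\int_{B_\rho(y)}|\nabla d|^2$ for all $\rho\leq4$. By Besicovitch's theorem, the other points carry energy at most $C\|f''\|_2^2$. It remains to show that $|\nabla d(y)|\leq C\eps$ for regular $y$.

Lemma \ref{decay} applies inductively to $d(y+\rho\,\cdot)$ for $\rho=1,\theta,\theta^2,\dots$, with $\rho^{3/4}\eps$ in place of $\eps$ and with right-hand side $\rho^2f(y+\rho\,\cdot)$. Therefore
\[
\int_{B_\rho(y)}(|\nabla d|^2+|f|^2)\leq C\eps^2\rho^{n-1/2},\qquad\rho\leq1.
\]
Now write $\dv(a(y)\nabla d)=f-ed+\dv((a(y)-a)\nabla d)$ and represent $d$ by the fundamental solution. Since $|a(x)-a(y)|\leq|x-y|$, we obtain
\[
|\nabla d(y)|\leq C\|\nabla d\|_2+C\int_{B_1(y)}\frac{|f|+|\nabla d|^2+|\nabla d|}{|x-y|^{n-1}}\,dx\leq C\eps.\qedhere
\]
\end{proof}

For the velocity, extended by zero, Poincar\'e's inequality on balls of radius $r$ gives an analogue of (ii) with $|\nabla u|^2$ on the right. Thus, if $z\in X_1$, $|d|=1$, $\int_{G_{R+1}}|Z|^2\leq\eps^2$, $r\leq r_0$ and $\eps r^{1-n/2}\leq\eps_0$, then
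\begin{equation}\label{tail}
\int_{G_R\cap\{|Z|>C\eps r^{-n/2}\}}|Z|^2\leq Cr^2\int_{G_{R+1}}D.
\end{equation}

\section{Regularity of Solutions Close in Energy}\label{energy}

In this section $z$ and $\bar z$ have unit directors, $v=u-\bar u$ and $w=d-\bar d$. Note that
\begin{equation}\label{lapw}
-\Delta w=-(\tau-\bar\tau)+|\nabla w|^2d+2(\nabla w:\nabla\bar d)d+|\nabla\bar d|^2w,
\end{equation}
and that $|\bar\tau|$ and $|\nabla\bar d|^2$ are bounded by $|\Delta\bar d|$. We start with a relative energy inequality of the kind used for weak-strong uniqueness.

\begin{lemma}\label{rel}
Let $z,\bar z$ be strong solutions and $g=1+\|\nabla\bar u\|_\infty+\|\Delta\bar d\|_\infty+\|\nabla\bar d\|_{2n}^4$. Then
\[
\frac d{dt}\|z-\bar z\|_H^2+\|\nabla v\|_2^2+\|\tau-\bar\tau\|_2^2\leq Cg\|z-\bar z\|_H^2.
\]
\end{lemma}

\begin{proof}
Testing the equations for the differences with $v$, $-\Delta w$ and $w$ yields
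\begin{align*}
\tfrac12\tfrac d{dt}\|v\|_2^2+\|\nabla v\|_2^2&=-\int\big[(v\cdot\nabla\bar u)\cdot v+(v\cdot\nabla d)\cdot\Delta w+(v\cdot\nabla w)\cdot\Delta\bar d\big],\\
\tfrac12\tfrac d{dt}\|\nabla w\|_2^2&=\int\big[-\Delta w\cdot(\tau-\bar\tau)+(v\cdot\nabla d)\cdot\Delta w-\partial_k\bar u_i\,\partial_iw\cdot\partial_kw\big],\\
\tfrac12\tfrac d{dt}\|w\|_2^2&=\int w\cdot(\tau-\bar\tau-v\cdot\nabla\bar d).
\end{align*}
The terms containing $v\cdot\nabla d$ cancel in the sum. We insert \eqref{lapw}, and use $d\cdot(\tau-\bar\tau)=-d\cdot\bar\tau$ in the term with $|\nabla w|^2$. Since $\||\nabla\bar d|^2w\|_2\leq\|\nabla\bar d\|_{2n}^2\|w\|_{2^*}$, Young's inequality completes the proof.
\end{proof}

At a time of small relative dissipation, the comparison state can be improved by a power.

\begin{lemma}\label{approx}
Let $z,\bar z\in X_1$ and $\|\bar z\|_Y\leq K$. Suppose that
\[
\|z-\bar z\|_H+\|\nabla v\|_2+\|\tau-\bar\tau\|_2\leq\delta,\qquad\|\Delta\bar d\|_\infty\leq\delta^{-1/(3n)},
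\]
with $\delta$ sufficiently small. Then there is $\tilde z\in Y$ with $|\tilde d|=1$ and
\[
\|\tilde z-\bar z\|_Y\leq C_K\delta^{1/2},\qquad\|z-\tilde z\|_H\leq C_K\delta^{1+1/(3n)}.
\]
\end{lemma}

\begin{proof}
Let $r=\delta^{1/(3n)}$, so that $|\bar\tau|,|\nabla\bar d|^2\leq1/r$. Proposition \ref{key}(ii) applies with $U=\Omega$ and $\Lambda=Cr^{-1/2}\geq2$. On $\{|\tau|>\Lambda/r\}$ we have $|\tau|\leq2|\tau-\bar\tau|$. Hence $\int_S|\nabla w|^2\leq Cr^2\delta^2$ for $S=\{|\nabla d|>C_1\Lambda\}$. By \eqref{lapw},
\[
\cD w=f_1+f_2,\qquad f_2=1_S|\nabla w|^2d,\qquad\|f_1\|_2\leq C\delta/r,\qquad\|f_2\|_1\leq Cr^2\delta^2.
\]
Put $h=r^6$ and $w'=w-e^{-h\cD}w$. Then $\|w'\|_2\leq r^3\delta$ and $\|w'\|_\infty\leq4$. By the spectral theorem,
\[
\|\nabla w'\|_2^2\leq\int\cD w\cdot w'\leq Cr^2\delta^2,\qquad\|v-e^{-h\cA}v\|_2\leq r^3\delta.
\]
The smoothing estimates bound $(e^{-h\cA}v,e^{-h\cD}w)$ in $Y$ by $Ch^{-n/4}\delta=C\delta^{1/2}$. We set $\hat d=\bar d+e^{-h\cD}w$ and $\tilde z=(\bar u+e^{-h\cA}v,\Pi(\hat d))$. The first estimate follows from $\bar d=\Pi(\bar d)$. For the second, $d=\Pi(d)$ and $d-\hat d=w'$ give
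\[
\|d-\Pi(\hat d)\|_{H^1_2}\leq C\|w'\|_{H^1_2}+C\|w'\|_{2^*}\|\nabla\hat d\|_n\leq C_Kr\delta.\qedhere
\]
\end{proof}

\begin{theorem}\label{smoothing}
Let $\bar z\in C([0,T];Y)$ be a solution of \eqref{eq:LCD}. There are $\eps_*,C>0$ such that every solution $z\in C([0,T];Y)$ with $\|z(0)-\bar z(0)\|_H\leq\eps\leq\eps_*$ satisfies
\[
\|z(T)-\bar z(T)\|_Y\leq C\eps^{1/2},\qquad\|z(T)\|_{X_1}+\|\Delta d(T)\|_\infty\leq C.
\]
\end{theorem}

\begin{proof}
By repeated use of Proposition \ref{localY}, data with unit director in a fixed $Y$-neighborhood of $\bar z(s)$ generate solutions on $[s,T]$. These are uniformly bounded in $Y$ and depend on their data with a uniform Lipschitz constant.

Let $\eps_j=\eps^{(1+1/(4n))^j}$. Starting from $t_0=0$ and $\bar z_0=\bar z$, we construct times $t_j\leq T(1-2^{-j})$ and solutions $\bar z_j$ on $[t_j,T]$ with
\[
\|z(t_j)-\bar z_j(t_j)\|_H\leq\eps_j,\qquad\sup_{[t_{j+1},T]}\|\bar z_{j+1}-\bar z_j\|_Y\leq C2^{j/2}\eps_j^{1/2}.
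\]
The latter bounds sum to at most $C\eps^{1/2}$, so all $\bar z_j$ stay in the above neighborhood.

Suppose that $\bar z_j$ has been constructed. Its function $g$ in Lemma \ref{rel} is at most $C(t-t_j)^{-3/4}$. Hence
\begin{equation}\label{gron}
\sup_{[t_j,T]}\|z-\bar z_j\|_H^2+\int_{t_j}^T\big(\|\nabla(u-\bar u_j)\|_2^2+\|\tau-\bar\tau_j\|_2^2\big)\,dt\leq C\eps_j^2.
\end{equation}
So there is $t_{j+1}\in[T(1-\frac342^{-j}),T(1-2^{-j-1})]$ at which the first hypothesis of Lemma \ref{approx} holds with $\delta_j=C2^j\eps_j$. At this time $\|\Delta\bar d_j\|_\infty\leq C2^j$. Since $\eps_j$ decays doubly exponentially, a small $\eps_*$ ensures that
\[
C2^j\leq\delta_j^{-1/(3n)}\quad\text{and}\quad C\delta_j^{1+1/(3n)}\leq\eps_{j+1}\qquad\text{for all }j.
\]
We let $\bar z_{j+1}$ start at $t_{j+1}$ from the state $\tilde z$ of Lemma \ref{approx}. This completes the construction.

By \eqref{gron}, $\bar z_j(T)\to z(T)$ in $H$, which proves the first estimate. The same estimate at time $T/2$ bounds $z$ in $Y$ on $[T/2,T]$, and Proposition \ref{localY} gives the second.
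\end{proof}

If $\sE(t_0)$ is small, then $z(t_0)$ is close in $H$ to a constant equilibrium, by Poincar\'e's inequality. These equilibria are equivalent under rotations of the director. Theorem \ref{smoothing}, interpolation and Proposition \ref{known} thus give the following result.

\begin{corollary}\label{small}
There is $\eps_\Omega>0$ such that a solution with $\sE(t_0)\leq\eps_\Omega$ for some $t_0<t^+-1$ is global and converges exponentially in $X_\gamma$ to a constant equilibrium.
\end{corollary}

\section{Continuation of Solutions}\label{finite}

Throughout this section,
\[
\alpha=\frac1{4n^2},\qquad\beta=n-2\alpha,\qquad[\,\cdot\,]_{l,s}=[\,\cdot\,]_{l,s,\beta/2},\qquad Q=P+\tfrac12|u|^2.
\]
A strong solution in a dilate $G$ satisfies, for $\phi\in C^1(\R^n)$,
\[
\frac d{dt}\int_G\frac{|Z|^2}2\phi+\int_GD\phi=\int_G\Big[Qu-\nabla\frac{|u|^2}2-[\nabla d]^{\sf T}(\tau-u\cdot\nabla d)\Big]\cdot\nabla\phi.
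\]
Let $\eta(t)\in[0,1]$ vanish at the left end of $J$, with $|\eta'|\leq4$. For $R\geq1$ and any function $c(t)$ it follows that
\begin{multline}\label{LEI}
\sup_J\int_{G_R}\eta^2|Z|^2+\int_J\!\int_{G_R}\eta^2D\\
\leq C\int_J\!\int_{G_{2R}}|Z|^2+\frac CR\int_J\!\int_{G_{2R}}\eta^2\big(|\nabla d|^2+|Q-c|\big)|u|.
\end{multline}
Moreover, $(\eta u,\eta P)$ solves the Stokes system with force $\eta'u+\eta F$, and $|\nabla\frac12|u|^2|\leq|Z|D^{1/2}$. Proposition \ref{MR} thus yields $\eta u=w_1+w_2$ and $\eta Q=Q_1+Q_2$ with
\begin{equation}\label{split}
\begin{aligned}
{}[(\partial_tw_1,\nabla^2w_1,\nabla Q_1)]_{2,2}&\leq C[\eta'u]_{2,2},\\
[(\partial_tw_2,\nabla^2w_2,\nabla Q_2)]_{l,s,\kappa}&\leq C[\eta|Z|D^{1/2}]_{l,s,\kappa}.
\end{aligned}
\end{equation}

\begin{lemma}\label{cacc}
Let $z$ be a strong solution on $J\times G$, $J=(0,1)$, with $\|Z\|_{L_n(J\times G)}\leq M$, and let $\eta=\min\{4t,1\}$. Then
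\[
A:=[\eta Z]_{\infty,2}+[\eta D^{1/2}]_{2,2}\leq C_M[Z]_{2,2}.
\]
\end{lemma}

\begin{proof}
By exhausting $J$ we may assume $A<\infty$. Put $b=[Z]_{2,2}$. We have
\[
[\eta|Z|D^{1/2}]_{2_*,2_*}\leq MA,\qquad[\eta Z]_{2^*,2}\leq A^{2/n}b^{1-2/n},\qquad[\eta u]_{2,2^*}\leq C(A+b).
\]
In \eqref{LEI} we estimate $\eta^2|\nabla d|^2|u|$ by the norms of $Z$ in $L_n(L_n)$, of $\eta Z$ in $L_{2^*}(L_2)$ and of $\eta u$ in $L_2(L_{2^*})$. For $Q_1$ we use Poincar\'e's inequality. For $Q_2$ we use \eqref{split} with $l=s=2_*$ and the Sobolev--Poincar\'e inequality from $L_{2_*}$ to $L_2$. Dividing by $R^\beta$ we get
\[
A^2\leq Cb^2+CM(A+b)A^{2/n}b^{1-2/n}.
\]
As $1+2/n<2$, the assertion follows.
\end{proof}

\begin{proposition}\label{epsreg}
For each $M$ there are $R_M,\eps_M>0$ such that a solution as in Lemma \ref{cacc} with $\int_0^1\!\int_{G_{R_M}}|Z|^2\leq\eps_M$ satisfies
\[
\int_{G_r}|Z(t)|^2\leq r^\beta,\qquad r>0,\quad\tfrac34\leq t<1.
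\]
\end{proposition}

\begin{proof}
By H\"older's inequality, $[Z]_{2,2}^2\leq\eps_M+CM^2R_M^{2\alpha-2}$. If the assertion is false, there is thus a sequence of counterexamples with $[Z]_{2,2}\to0$. We suppress its index, and $o(\cdot)$ refers to this sequence. With $\hat r=\min\{r,\frac18\}$ define
\[
\Theta(r)=r^{-\beta}\sup_{3/4-\hat r\leq t<1}\Big(\int_{G_r}|Z(t)|^2+\int_{t-\hat r^2}^t\int_{G_r}D\Big).
\]
The set $\{r:\Theta(r)>1\}$ is not empty, and its supremum tends to zero by Lemma \ref{cacc}. Choose $r$ in this set, larger than half the supremum, and a time which realizes $\Theta(r)>1$. Translate this time to $0$, scale by $r$, and put $\delta=r^{1-\alpha}$. The new solutions satisfy
\begin{equation}\label{lower}
\int_{G_1}|Z(0)|^2+\int_{-1}^0\int_{G_1}D>\delta^2.
\end{equation}
The bound $\Theta(Rr)\leq1$, $R\geq2$, covers the new times in $[-1/r,0]$. Hence, on $J=(-L,0)$ with any fixed $L\geq4$, we eventually have
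\begin{equation}\label{upper}
[Z]_{\infty,2}\leq C\delta,\qquad[D^{1/2}]_{2,2}\leq CL^{1/2}\delta,\qquad\|Z\|_{L_n(J\times G)}\leq Mr^{-2/n},
\end{equation}
with $C$ independent of $L$. We write $\Sigma_R=(-2,0)\times G_R$.

\emph{Step 1: the force is small.} Let
\[
\frac1l=\frac12+\frac{n-2}{n^2},\qquad\frac1s=\frac1l+\frac1n,\qquad\kappa=\frac\beta2\Big(1+\frac2n\Big).
\]
Then $l,s>1$ and $\kappa<n/s$. Writing $|Z|=|Z|^{2/n}|Z|^{1-2/n}$, we get from \eqref{upper}
\begin{equation}\label{force}
[|Z|D^{1/2}]_{l,s,\kappa}\leq C_L\,\delta^{1+2/n}r^{-2(n-2)/n^2}=C_L\,\delta\,r^{\frac2n(\frac2n-\alpha)}=o(\delta).
\end{equation}

\emph{Step 2: $\|Z\|_{L_2(\Sigma_2)}=o(\delta)$.} Use \eqref{split} with $\eta=\min\{2(t+L)/L,1\}$, for which $[\eta'u]_{2,2}\leq CL^{-1/2}\delta$. As $L$ is arbitrary, $\|\nabla^2u\|_{L_1(\Sigma_R)}=o(\delta)$ for each $R$. Thus $u$ differs by $o(\delta)$ in $L_1(\Sigma_R)$ from a function affine in $x$. Since eventually $|G_R|\geq cR^n$, it follows that
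\[
\|u\|_{L_1(\Sigma_2)}\leq CR^{-n}\|u\|_{L_1(\Sigma_R)}+o(\delta)\leq CR^{-\alpha}\delta+o(\delta).
\]
For $d$ we use Duhamel's formula from $t=-L$. By \eqref{kernel}, \eqref{upper} and Poincar\'e's inequality on the sets $G_{2^j\sqrt L}$, the gradient of the linear part is at most $CL^{-\alpha/2}\delta$ on $\Sigma_2$. Since $|\partial_td-\Delta d|\leq2|Z|^2$, the gradient of the remainder is at most $C_L\delta^2$ in $L_1(\Sigma_2)$. Letting $R,L\to\infty$ gives $\|Z\|_{L_1(\Sigma_2)}=o(\delta)$. By \eqref{tail}, for each fixed $\rho\leq r_0$ we eventually have
\[
\int_{\Sigma_2}|Z|^2\leq C\delta\rho^{-n/2}\int_{\Sigma_2}|Z|+C\rho^2\delta^2.
\]
This proves the claim of Step 2.

\emph{Step 3: $\int_{\Sigma_2}|u||\nabla d|^2=o(\delta^2)$.} At each time, let $S\subset G_2$ be the set from Proposition \ref{key}(i) for the radius $\rho=r^{(2+\alpha)/(n-2)}$. Let $W$ be the part of $G_2\setminus S$ where $|Z|>C\delta^{1/2}$, with the level given by \eqref{tail} for the radius $\delta^{1/n}$. The complement of $S\cup W$ contributes $O(\delta^{5/2})$. In $L_2(\Sigma_2)$, the norm of $1_S\nabla d$ is at most $C\rho\delta$, and that of $1_WZ$ is at most $C\delta^{1+1/n}$. Interpolation with \eqref{upper} yields
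\[
\|1_S\nabla d\|_{L_{2^*}(L_2)}\leq Cr^{(2+\alpha)/n}\delta,\qquad\|1_WZ\|_{L_{2^*}(L_2)}\leq C\delta^{1+(n-2)/n^2}.
\]
So $S$ contributes at most
\[
\|u\|_{L_2(L_{2^*})}\|Z\|_{L_n(L_n)}\|1_S\nabla d\|_{L_{2^*}(L_2)}\leq Cr^{\alpha/n}\delta^2.
\]

To treat $W$, put $V=1_{G_2\setminus S}|\nabla d|^2$. On every ball of radius $\sigma$ we have $\sigma^{2-n}\int V\leq C\delta^2\rho^{2-n}=Cr^{-3\alpha}$. Also $\|V\|_{n/2}\leq\|Z\|_n^2$. Interpolating these bounds with the weights $1-\alpha$ and $\alpha$, we may apply Proposition \ref{harm}(ii) and obtain
\[
\int V|u|^2\leq Cr^{-3\alpha}\|Z\|_n^{2\alpha}\|u\|_{H^1_2(G_3)}^2.
\]
Therefore $W$ contributes at most
\[
Cr^{-3\alpha/2}\int_{-2}^0\|Z\|_n^\alpha\|u\|_{H^1_2(G_3)}\|1_WZ\|_2\,dt\leq Cr^{-3\alpha}\delta^{2+(n-2)/n^2}.
\]
This is $o(\delta^2)$, because $(1-\alpha)(n-2)/n^2>3\alpha$.

\emph{Step 4: conclusion.} Take the decomposition of Step 2 with $L=4$. By \eqref{split} and \eqref{force}, there are functions $c_i(t)$ with $\|Q_1-c_1\|_{L_2(\Sigma_2)}\leq C\delta$ and $\|Q_2-c_2\|_{L_l(\Sigma_2)}=o(\delta)$. The conjugate exponent satisfies $l'\leq2+4/n$, so $\|u\|_{L_{l'}(\Sigma_2)}\leq C\delta$ by \eqref{upper}. Together with Steps 2 and 3, this shows that the right-hand side of \eqref{LEI} is $o(\delta^2)$ for $R=1$, $J=(-2,0)$ and $\eta=\min\{t+2,1\}$. This contradicts \eqref{lower}.
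\end{proof}

\begin{theorem}\label{blowup}
If $t^+<\infty$, then $\displaystyle\lim_{t\to t^+}\frac1{t^+-t}\int_t^{t^+}\|Z\|_n^n=\infty$.
\end{theorem}

\begin{proof}
Put $T=t^+$, and suppose that $\lambda_k^{-2}\int_{T-\lambda_k^2}^T\|Z\|_n^n\leq M^n$ for some $\lambda_k\to0$. For arbitrary $x_k\in\overline\Omega$ let
\[
z_k(t,x)=(\lambda_ku,d)\big(T-\lambda_k^2(1-t),\,x_k+\lambda_kx\big),\qquad0<t<1,
\]
and extend $Z_k$ by zero. We claim that $Z_k\to0$ in $L_2((\frac78,1)\times B_R)$ for every $R$. It suffices to prove this along a subsequence.

\emph{Step 1: the limit.} We may assume that the dilates converge to a domain $G^\infty$, which is $\R^n$ or a half space. Lemma \ref{cacc} and \eqref{split} bound $\nabla u_k$ locally in $L_2$ and $\partial_tu_k$ locally in $L_{2_*}$. Moreover, $\partial_td_k-\Delta d_k$ is bounded in $L_{n/2}$. So a subsequence of $(d_k,Z_k)$ converges almost everywhere in $(0,1)\times G^\infty$. By the $L_n$-bound, $Z_k\to Z_\infty$ in $L_2((0,1)\times B_R)$ for all $R$, and $Z_\infty\in L_n((0,1)\times\R^n)$. The limit solves the system in $G^\infty$ in the sense of distributions, and $u_\infty(t)\in H^1_{2,\rm loc}(\R^n)$ for almost all $t$.

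Let $\omega=\nabla u-[\nabla u]^{\sf T}$. For a test function $\varphi$ in $G^\infty$, the time derivative of $\int(\omega_k,\nabla d_k)\varphi$ is bounded in $L_{n/2}(0,1)$, by the equations. The equations and the energy bound also show that $Z(t)$ has a weak $L_2$-limit as $t\to T$. This limit lies in $L_n(\Omega)$ by our assumption, so its rescalings tend to zero locally in $L_n$. Consequently $(\omega_\infty,\nabla d_\infty)(t)\to0$ in the sense of distributions as $t\to1$.

\emph{Step 2: regularity of the limit.} Let $I\subset(0,1)$ be an interval of length $\rho^2$ with $\limsup_k\rho^{-2}\int_I\|Z_k\|_n^n\leq M_1$. By Proposition \ref{epsreg}, there are $R',\eps'>0$, depending only on $M_1$, with the following property. If $x\in G^\infty$ and
\begin{equation}\label{crit}
\rho^{-2}\int_I\int_{B_{R'\rho}(x)}|Z_\infty|^n\leq\eps',
\end{equation}
then $\int_{B_\sigma(x)}|Z_\infty(t)|^2\leq C_\rho\sigma^\beta$ for all $\sigma>0$ and almost all $t$ in the last quarter of $I$.

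Suppose that this holds for all $x$ in a ball. The gradients of the heat and Oseen kernels are $O((|x|+\sqrt t)^{-n-1})$, and $\beta>n-1$. So the potentials of the localized quadratic terms give a bounded contribution to $Z_\infty$. The remainders solve the homogeneous Stokes and heat equations and lie in $L_\infty(L_2)$, hence they are smooth in $x$. Repeating the argument in H\"older spaces bounds all spatial derivatives of $Z_\infty$ in smaller cylinders, up to the final time.

For $I=(0,1)$, condition \eqref{crit} holds for all large $|x|$. Hence $Z_\infty$ and its spatial derivatives are bounded in $(\frac78,1)\times U$ for some half space $U\subset G^\infty$.

Next, we may assume that the measures $\|Z_k\|_n^n\,dt$ converge weakly. Almost every $t_0$ is a point of finite density of the limit measure, and a Lebesgue point of $t\mapsto|Z_\infty(t)|^n\in L_1(\R^n)$. For such $t_0$ and small $\rho$, condition \eqref{crit} holds for all $x$ with $I=(t_0-\frac78\rho^2,t_0+\frac18\rho^2)$. Thus $Z_\infty$ and its spatial derivatives are locally bounded in $G^\infty$, uniformly for $t$ near $t_0$.

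\emph{Step 3: the limit vanishes.} In these regular regions, $\nabla d_\infty$ satisfies the differential inequality of Proposition \ref{ESS}. So does $\omega_\infty$ wherever $\nabla d_\infty$ vanishes identically. Part (i) gives first $\nabla d_\infty=0$ and then $\omega_\infty=0$ in $(\frac78,1)\times U$. Part (ii) extends both identities to $G^\infty$ for almost all $t\in(\frac78,1)$. For these $t$, the field $u_\infty(t)\in L_n(\R^n)$ is harmonic in $\R^n$, hence zero. This proves the claim.

\emph{Step 4: continuation.} As the points $x_k$ were arbitrary, there is $k$ such that Proposition \ref{epsreg} applies at the scale $\lambda_k/4$ around every point of $\overline\Omega$. So there is $T_0<T$ with $\int_{\Omega\cap B_\rho(x)}|Z(t)|^2\leq C\rho^\beta$ for all $x$, $\rho$ and $t\in[T_0,T)$. It follows that
\[
\|Z(t)\|_\infty\leq C\rho^{-\alpha}+C\rho^{1/2}\|Z(t)\|_{C^{1/2}},\qquad\rho\leq1,
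\]
and hence $\|Z(t)\|_\infty^2\leq C(1+\|Z(t)\|_{C^{1/2}})^{1/2}$. On the other hand, Duhamel's formula and the smoothing estimates in $L_m$ give
\[
\|Z(t)\|_{C^{1/2}}\leq C+C\int_{T_0}^t(t-s)^{-7/8}\|Z(s)\|_\infty^2\,ds.
\]
Thus $Z$ is bounded on $[T_0,T)$. Proposition \ref{localY} extends the solution beyond $T$, a contradiction.
\end{proof}

\section{Convergence to Equilibria}\label{conv}

Recall that $\cE$ consists of all $(0,d_*)\in X_1$ with $|d_*|=1$ and $\tau(d_*)=0$. Such $d_*$ have bounded Laplacian, so they belong to $H^2_s$ for all $s<\infty$.

\begin{lemma}\label{LSlc}
For $z_*\in\cE$ and $K>0$ there are $\theta\in(0,\frac12]$ and $\eps,C>0$ such that
\[
|\sE(z)-\sE(z_*)|^{1-\theta}\leq C\|D^{1/2}\|_2
\]
whenever $z\in X_1$, $|d|=1$, $\|\Delta d\|_\infty\leq K$ and $\|z-z_*\|_H\leq\eps$.
\end{lemma}

\begin{proof}
Let $P_*=I-d_*\otimes d_*$. Let $V,W,V_2,W_2$ be the subspaces of fields orthogonal to $d_*$ in $D(\cD_q)$, $L_q$, $D(\cD_2)$ and $L_2$, respectively. Put $d_\xi=(d_*+\xi)/|d_*+\xi|$. The function $\Phi(\xi)=\frac12\|\nabla d_\xi\|_2^2$ is analytic on $V$, with gradient $\cM(\xi)=-|d_*+\xi|^{-1}P_*\tau(d_\xi)$.

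The derivative $\cM'(\xi)$ is a differential operator of second order. Its coefficients of order two and one lie in $L_\infty$, those of order zero lie in $L_q$, and all depend continuously on $\xi$. Further, $\cM'(0)=P_*\cD-|\nabla d_*|^2$. The block diagonal operator $P_*\cD P_*+(I-P_*)\cD(I-P_*)$ differs from $\cD$ by terms of lower order. So $\cM'(0)$ becomes invertible after adding a large constant, and it is Fredholm of index zero in both settings. Proposition \ref{LS} therefore gives the inequality for the potential energy if $d$ is close to $d_*$ in $H^2_q$.

By interpolation, our hypotheses make $d$ close to $d_*$ in $C^1$. If $\|\tau\|_2$ is small, then so is $\|\tau\|_q$, and $d$ is close to $d_*$ in $H^2_q$. Otherwise the inequality is trivial. The kinetic energy is handled by Poincar\'e's inequality.
\end{proof}

Along any solution, Poincar\'e's inequality and the energy identity give
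\begin{equation}\label{dt}
\|\partial_td\|_1\leq C\|D^{1/2}\|_2,\qquad\int_0^{t^+}\|D^{1/2}\|_2^2\,dt\leq\sE(0).
\end{equation}

\begin{proposition}\label{accum}
Let $t^+=\infty$, and suppose that $z(t_k)\to z_*\in\cE$ in $H$ for some $t_k\to\infty$. Then $\|z(t)-z_*\|_{X_\gamma}=O(t^{-\sigma})$ for some $\sigma>0$.
\end{proposition}

\begin{proof}
The function $y(t)=\sE(t)-\sE(z_*)$ decreases to zero. We may assume $y>0$, since otherwise the solution is eventually stationary. Expanding the energy around $z_*$ gives
\[
\|z(t)-z_*\|_H^2\leq2y(t)+C\|d(t)-d_*\|_1.
\]
By \eqref{dt}, $\|d(t)-d(t-1)\|_1\to0$. Hence there is $\eps'>0$ such that, for large $t$ with $\|d(t)-d_*\|_1\leq\eps'$, Theorem \ref{smoothing} applies on $[t-1,t]$ with $\bar z\equiv z_*$. At these times $z(t)$ is bounded in $X_1$ and, if $\eps'$ is small enough, Lemma \ref{LSlc} applies. We obtain
\[
-\frac d{dt}y^\theta\geq c\|D^{1/2}\|_2\geq c'\|\partial_td\|_1.
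\]
Integrating from $t_k$ with $k$ large shows that $\|d(t)-d_*\|_1<\eps'$ for all $t\geq t_k$. Then $y'\leq-cy^2$, so $y=O(1/t)$ and $\|d(t)-d_*\|_1\leq Cy(t)^\theta$. Interpolation with the bound in $X_1$ completes the proof.
\end{proof}

\begin{theorem}\label{global}
Let $t^+=\infty$, and suppose that $\liminf_{t\to\infty}(\|u(t)\|_s+\|\nabla d(t)\|_n)<\infty$ for some $s>2$. Then the hypothesis of Proposition \ref{accum} is satisfied.
\end{theorem}

\begin{proof}
Choose $t_k\to\infty$ along which these norms are bounded and $d(t_k)\rightharpoonup d_*$ in $H^1_n$. By \eqref{dt}, we may assume that for almost every $\sigma\in(0,1)$,
\begin{equation}\label{goodtimes}
\|D(t_k+\sigma)\|_1\to0,\qquad z(t_k+\sigma)\rightharpoonup z_*:=(0,d_*)\ \text{ in }H.
\end{equation}

We first show that $z_*\in\cE$. Passing to the limit in
\[
\int(d^i\nabla d^j-d^j\nabla d^i)\cdot\nabla\varphi=-\int(d^i\tau^j-d^j\tau^i)\varphi,\qquad\varphi\in C^1(\overline\Omega),
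\]
we see that $d_*$ is weakly harmonic with the natural boundary condition. This reads $(1+\cD)d_*=d_*+b\nabla d_*$ with a coefficient $b\in L_n$. Write $b=b_1+b_2$, with $\|b_1\|_n$ small and $b_2$ bounded. Then $(1+\cD)^{-1}b_1\nabla$ is a contraction on both $H^1_n$ and $H^1_m$, while $(1+\cD)^{-1}(d_*+b_2\nabla d_*)\in H^2_n\subset H^1_m$. Hence $d_*\in H^1_m$, and elliptic regularity gives $z_*\in\cE$.

It remains to exclude a loss of energy in \eqref{goodtimes}. For this we split the data as in \cite{Cal90}. Fix $\eps>0$, and put $u_k=u(t_k)$ and $w_k=d(t_k)-d_*$. Define $\bar u_k$, and $\psi_k$ with mean value zero, by
\[
\bar u_k=\IP(1_{\{|u_k|\leq\Lambda\}}u_k),\qquad\nabla\psi_k=(I-\IP)(1_{\{|\nabla w_k|\leq\Lambda\}}\nabla w_k).
\]
Since $s,n>2$, we can fix $\Lambda$ with $\|u_k-\bar u_k\|_2+\|\nabla(w_k-\psi_k)\|_2\leq\eps$ for all $k$. Along a subsequence, $\psi_k\to\psi$ uniformly and weakly in $H^1_m$, and $\|\nabla\psi\|_2\leq\eps$. Hence $\bar d_k=\Pi(d_*+\psi_k-\psi)$ has unit length for large $k$. The states $(\bar u_k,\bar d_k)$ are bounded in $Y$. Since $w_k\to0$ in $L_{2^*}$, their distance from $z(t_k)$ in $H$ is at most $C\eps+o(1)$, with $C$ independent of $\eps$.

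Let $\bar z_k$ be the solutions with these initial values. By Proposition \ref{localY} and Lemma \ref{rel}, there is a small $\sigma>0$, satisfying \eqref{goodtimes}, such that
\[
\|z(t_k+\sigma)-\bar z_k(\sigma)\|_H\leq2C\eps+o(1).
\]
The sequence $\bar z_k(\sigma)$ is bounded in $X_1$, so a subsequence converges in $H$. By \eqref{goodtimes}, its limit is within $2C\eps$ of $z_*$. Thus $\liminf_{t\to\infty}\|z(t)-z_*\|_H\leq4C\eps$, and $\eps$ was arbitrary.
\end{proof}

Combining Theorems \ref{blowup} and \ref{global} with Propositions \ref{accum} and \ref{known}, we arrive at our main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded $C^2$-domain, let $p,q,\mu$ satisfy \eqref{pq}, and let $z_0\in X_{\gamma,\mu}$ with $|d_0|=1$. Then the maximal strong solution of \eqref{eq:LCD} has exactly one of the following properties.
\begin{itemize}
\item[(a)] $t^+=\infty$, and there are $z_\infty\in\cE$ and $\sigma>0$ with $\|z(t)-z_\infty\|_{X_\gamma}=O(t^{-\sigma})$. The rate is exponential if $z_\infty$ is constant.
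\item[(b)] $t^+=\infty$, and $\lim_{t\to\infty}(\|u(t)\|_s+\|\nabla d(t)\|_n)=\infty$ for every $s>2$.
\item[(c)] $t^+<\infty$, and $\displaystyle\lim_{t\to t^+}\frac1{t^+-t}\int_t^{t^+}\|(u,\nabla d)\|_n^n=\infty$.
\end{itemize}
In particular, {\rm(a)} holds if and only if $(u,\nabla d)$ is bounded in $L_n(\Omega)$ on $[0,t^+)$.
\end{theorem}

\begin{remark}
(i) For global solutions the velocity can be left out. Since $u\in L_2(\R_+;L_{2^*})$, in case (b) the set $\{t:\|\nabla d(t)\|_n\leq M\}$ has finite measure for each $M$.

(ii) If $d_0$ takes its values in an open hemisphere, a global solution converges exponentially to a constant equilibrium. Indeed, $d_0\cdot c\geq c_0>0$ implies $d\cdot c\geq c_0$ by the maximum principle. Then $\frac d{dt}\int d\cdot c\geq c_0\|\nabla d\|_2^2$. Hence $\sE(t)\to0$, and Corollary \ref{small} applies.
\end{remark}

\section{Examples}\label{examples}

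On a spherical shell in any dimension, $(0,x/|x|)$ is a non-constant equilibrium. For the remaining examples let $n\in\{4,16\}$, and let $h:S^{n-1}\to S^{n/2}\subset\R^{n-1}$ be the Hopf map. Its components are spherical harmonics of degree two, and $|\nabla h|^2=2n$.

Let $\Omega$ be a ball or a shell, and $r=|x|$. Fields of the form $(b(r)h(x/r),y(r))$ are preserved by $e^{-t\cD}$ and by $d\mapsto|\nabla d|^2d$. For such fields, $[\nabla d]^{\sf T}\Delta d$ is a radial gradient. By uniqueness, the ansatz
\[
u=0,\qquad d=\big(\cos\psi(t,r)\,h(x/r),\ \sin\psi(t,r)\big)
\]
is therefore preserved by \eqref{eq:LCD}, which reduces to
\begin{equation}\label{psi}
\partial_t\psi=\Delta\psi+nr^{-2}\sin2\psi\ \text{ in }\Omega,\qquad\partial_r\psi=0\ \text{ on }\partial\Omega.
\end{equation}
On the ball we take $\psi(t,0)=\pi/2$. The bound $|\psi|\leq\pi/2$ is preserved by the maximum principle. By parabolic estimates on annuli, it implies $|\nabla d|\leq C/r$ up to $t^+$. Thus $Z$ is bounded in weak $L_n$ for such solutions.

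\begin{example}[Non-constant limits and algebraic rates]
Let $n=4$. In the variable $\log r$, equilibria of \eqref{psi} solve $\psi''+2\psi'+4\sin2\psi=0$. The orbit which leaves the saddle $\pi/2$ like $\pi/2-r^2$ spirals into $0$, so $\psi'$ has zeros. After scaling we obtain non-constant equilibria even on the ball.

Now let $\Omega=\{1<r<e^{\pi/\sqrt7}\}$. The radial solutions of $\Delta\varphi+8r^{-2}\varphi=0$ are the multiples of $r^{-1}\cos(\sqrt7\log r+c)$. Hence $0$ is a simple eigenvalue of the linearization of \eqref{psi} at $\psi=0$. Let $\varphi$ be a normalized eigenfunction. On a center manifold \cite{VI92}, the coefficient of $\varphi$ satisfies $\dot a=-ca^3+o(a^3)$ with $c=\frac{16}3\int r^{-2}\varphi^4>0$. So there are solutions of type (a) which converge exactly at the rate $t^{-1/2}$.
\end{example}

\begin{example}[Case (c) with a bound in weak $L_n$]
Let $n=4$, $\Omega=B_1$ and $\psi_0=\chi(r/\eps)$. Here $\chi$ is smooth, $|\chi|\leq\pi/2$, $\chi=\pi/2$ near $0$, and $\chi=-\pi/2$ on $[1,\infty)$. Then $\|z_0-(0,-e_n)\|_H=O(\eps)$. If $t^+>1$ and $\eps$ is small, Theorem \ref{smoothing} makes $d(1)$ uniformly close to $-e_n$. This contradicts $d(1,0)=e_n$, so $t^+\leq1$.
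\end{example}

\begin{example}[Case (b) with a bound in weak $L_n$]
Let $n=16$ and $\Omega=B_1$. We write \eqref{psi} as $\partial_t\psi+L\psi=N(\psi)$, where $L=-\Delta-32r^{-2}$ and $N(\psi)=16r^{-2}(\sin2\psi-2\psi)$.

The Hardy constant is $49>32$. So $L$, with Neumann condition on radial functions, has form domain $H^1_2$ and simple eigenvalues $\mu_1<\mu_2<\dots$. We have $\mu_2>0$, because the form is positive on the hyperplane $\{\psi(1)=0\}$. The normalized eigenfunctions $\varphi_i$ equal $r^{-\nu}$ times a smooth function of $r^2$, where $\nu=7-\sqrt{17}\in(2,3)$. We choose their signs, and $r_1\in(0,1)$, such that $\varphi_1,\varphi_2>0$ on $(0,r_1]$.

Decompose $\psi=a_1\varphi_1+a_2\varphi_2+\psi^\perp$. For small $\delta$, and $\eps$ small depending on $\delta$, consider
\[
\mathcal C=\{0<a_2\leq2\eps,\ \ |a_1|\leq\delta a_2,\ \ \|\psi^\perp\|_2\leq\delta a_2\}.
\]
Since $N$ is non-increasing, $\int N(\psi)\psi^\perp\leq\int N(\psi-\psi^\perp)\psi^\perp$. Using $|N(\psi)|\leq Cr^{-2}|\psi|^{5/4}$ and $|\varphi_i|\leq Cr^{-3}$, we obtain in $\mathcal C$
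\[
\dot a_i=-\mu_ia_i+O(a_2^{5/4}),\qquad\tfrac d{dt}\|\psi^\perp\|_2\leq-\mu_3\|\psi^\perp\|_2+Ca_2^{5/4}.
\]
Thus solutions can leave $\mathcal C$ only through the faces $a_1=\pm\delta a_2$, and they cross these faces transversally.

Take $\psi_0=\arctan(\eps\varphi_2+\eps s\varphi_1)$ with $|s|\leq2\delta$. As $\nu>2$, these data define a continuous curve in $X_1$. They differ from $\eps\varphi_2+\eps s\varphi_1$ by $o(\eps)$ in $L_2$, so a subarc joins the two faces inside $\mathcal C$.

Such a solution cannot cease to exist while it stays in $\mathcal C$. Indeed, interior estimates give $|\partial_r\psi|\leq Ca_2$ near $r=r_1$. For small $\delta$ it follows that $\psi(t,r_1)\geq\frac12a_2\varphi_2(r_1)\geq c\eps e^{-Ct}$. A direct computation shows that $\arctan(\ell/r)$ is a subsolution of the differential equation in \eqref{psi}. On a bounded time interval, comparison with a small $\ell$ gives $0\leq\pi/2-\psi\leq r/\ell$ for $r\leq r_1$. The estimates on annuli then bound $\nabla d$.

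We conclude by Wa\.zewski's argument. The two sets of parameters on the subarc whose solutions leave through the respective faces are relatively open, disjoint and non-empty. Hence some solution remains in $\mathcal C$ forever. It is global, and $\psi(t)\to0$ in $L_2$. Its director thus tends to the discontinuous map $(h(x/r),0)$, and it is of type (b). So global existence alone does not imply convergence in $X_\gamma$. We do not know whether case (b) occurs for $n=3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB20} D. Albritton and T. Barker, \emph{Localised necessary conditions for singularity formation in the Navier--Stokes equations with curved boundary}, arXiv:1811.00507.

\bibitem{ABP22} D. Albritton, T. Barker and C. Prange, \emph{Epsilon regularity for the Navier--Stokes equations via weak-strong uniqueness}, arXiv:2211.16188.

\bibitem{All72} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

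\bibitem{CKN82} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{Cal90} C. P. Calder\'on, \emph{Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. \textbf{318} (1990), 179--200.

\bibitem{CLMS93} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993), 247--286.

\bibitem{Dav89} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DW18} H. Dong and K. Wang, \emph{Interior and boundary regularity for the Navier--Stokes equations in the critical Lebesgue spaces}, arXiv:1809.06712.

\bibitem{DLS26} H. Du, F.-N. Lee and G. Simonett, \emph{On nematic electrolytes}, arXiv:2605.18602.

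\bibitem{ESS03} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys \textbf{58} (2003), 211--250.

\bibitem{Eva91} L. C. Evans, \emph{Partial regularity for stationary harmonic maps into spheres}, Arch. Ration. Mech. Anal. \textbf{116} (1991), 101--113.

\bibitem{FM20} P. M. N. Feehan and M. Maridakis, \emph{\L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces}, J. Reine Angew. Math. \textbf{765} (2020), 35--67.

\bibitem{Fef83} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. \textbf{9} (1983), 129--206.

\bibitem{Fro07} A. Fr\"ohlich, \emph{The Stokes operator in weighted $L^q$-spaces II: weighted resolvent estimates and maximal $L^p$-regularity}, Math. Ann. \textbf{339} (2007), 287--316.

\bibitem{Hen81} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

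\bibitem{HNPS} M. Hieber, M. Nesensohn, J. Pr\"uss and K. Schade, \emph{Dynamics of nematic liquid crystal flows: the quasilinear approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 397--408. We refer to the version arXiv:1302.4596.

\bibitem{HP17} M. Hieber and J. Pr\"uss, \emph{Dynamics of the Ericksen--Leslie equations with general Leslie stress I: the incompressible isotropic case}, Math. Ann. \textbf{369} (2017), 977--996.

\bibitem{HiW13} J. Hineman and C. Wang, \emph{Well-posedness of nematic liquid crystal flow in $L^3_{\rm uloc}(\R^3)$}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 177--218.

\bibitem{HLX14} M.-C. Hong, J. Li and Z. Xin, \emph{Blow-up criteria of strong solutions to the Ericksen--Leslie system in $\R^3$}, Comm. Partial Differential Equations \textbf{39} (2014), 1284--1328.

\bibitem{Hua14} T. Huang, \emph{Regularity and uniqueness for a class of solutions to the hydrodynamic flow of nematic liquid crystals}, arXiv:1405.6737.

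\bibitem{HLLW16} T. Huang, F. Lin, C. Liu and C. Wang, \emph{Finite time singularity of the nematic liquid crystal flows in dimension three}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 1223--1254.

\bibitem{HW12} T. Huang and C. Wang, \emph{Blow up criterion for nematic liquid crystal flows}, Comm. Partial Differential Equations \textbf{37} (2012), 875--884.

\bibitem{LY26} S. Li and J. Yu, \emph{Single-scale regularity from Dirichlet energy for the five-dimensional stationary Navier--Stokes equations}, arXiv:2611.09289.

\bibitem{Lin89} F. Lin, \emph{Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena}, Comm. Pure Appl. Math. \textbf{42} (1989), 789--814.

\bibitem{LLW10} F. Lin, J. Lin and C. Wang, \emph{Liquid crystal flows in two dimensions}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 297--336.

\bibitem{LL95} F. Lin and C. Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}, Comm. Pure Appl. Math. \textbf{48} (1995), 501--537.

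\bibitem{Mos05} R. Moser, \emph{Partial Regularity for Harmonic Maps and Related Problems}, World Scientific, 2005.

\bibitem{Sch84} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 321--358.

\bibitem{Ser12} G. Seregin, \emph{A certain necessary condition of potential blow up for Navier--Stokes equations}, Comm. Math. Phys. \textbf{312} (2012), 833--845.

\bibitem{Sim83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\bibitem{VI92} A. Vanderbauwhede and G. Iooss, \emph{Center manifold theory in infinite dimensions}, Dynamics Reported (N.S.) \textbf{1} (1992), 125--163.

\bibitem{Wan08} C. Wang, \emph{Heat flow of harmonic maps whose gradients belong to $L^n_xL^\infty_t$}, Arch. Ration. Mech. Anal. \textbf{188} (2008), 351--369.

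\bibitem{Wu10} H. Wu, \emph{Long-time behavior for nonlinear hydrodynamic system modeling the nematic liquid crystal flows}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 379--396.

\end{thebibliography}

\end{document}
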